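# A short proof of the Bañuelos–Baudoin–Chen inequality, with the sharp constant for all potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Baudoin and Chen proved $L^p$ bounds for generalized Riesz transforms of Schrödinger operators. Their constant is $\frac32(p^*-1)$ in general, and $\frac12\cot\frac{\pi}{2p^*}$ when the potential vanishes. We prove both bounds by one argument that uses only calculus and basic Hilbert space theory. It shows that the second, sharp, constant is valid for every nonpositive potential.

## 1. The result

Let $M$ be a smooth manifold with a smooth measure $\mu$. Let $X_1,\dots,X_d$ be locally Lipschitz vector fields and let $V\le0$ be a smooth function. As in [BBC], assume that
$$L=-\sum_{j=1}^d X_j^*X_j+V$$
is essentially self-adjoint on the space $\mathcal S$ of smooth, rapidly decreasing functions. Put $A=\sqrt{-L}$, $P_y=e^{-yA}$ and
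$$T_if=\int_0^\infty yP_y\,(AX_i-X_i^*A)\,P_yf\,dy .$$
For $1<p<\infty$ write $q=p/(p-1)$ and $p^*=\max(p,q)$. The main theorem of Bañuelos, Baudoin and Chen [BBC, Theorem 1.1] states that, for $f\in\mathcal S$,
$$\|T_if\|_p\le\tfrac32(p^*-1)\|f\|_p,\qquad\text{and}\qquad \|T_if\|_p\le\tfrac12\cot\Big(\frac{\pi}{2p^*}\Big)\|f\|_p\quad\text{if }V\equiv0. \tag{1}$$

**Theorem 1.** *For every $V\le0$, every $1<p<\infty$ and every $f\in L^2\cap L^p$,*
$$\|T_if\|_p\le\tfrac12\cot\Big(\frac{\pi}{2p^*}\Big)\|f\|_p .$$

This contains both parts of (1), because $\frac12\cot\frac\pi{2p^*}\le \frac{p^*}\pi\le\frac2\pi(p^*-1)$. The constant cannot be lowered. For $M=\mathbb R$, $X_1=d/dx$ and $V=0$, the operator $-2T_1$ is the Hilbert transform, whose norm is $\cot\frac\pi{2p^*}$ [Pi].

### Earlier proofs

The proof in [BBC] constructs a diffusion on $M\times\mathbb R_+$. It uses the Feynman–Kac and Itô formulas to write $T_i$ as a limit of conditional expectations of stochastic integrals, following Gundy and Varopoulos [GV]. It then invokes three martingale theorems: that of Bañuelos and Wang [BW] when $V=0$, and those of Bañuelos and Osękowski [BO1] and of Lenglart, Lépingle and Pratelli [LLP] otherwise. The later paper [BBCS] treats potentials in the same way, with the same factor $\frac32$.

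The closest analytic argument is due to Bañuelos and Osękowski [BO2]. They obtain the constant $\cot\frac\pi{2p^*}$ from a convex function whose Hessian determinant is bounded below, and apply it without martingales to the Riesz transforms on $\mathbb R^d$. Their function is defined piecewise through an implicit angle. It is not $C^2$, and its properties are verified region by region.

### What is new

* We construct a smooth function of this kind by one formula, (4) below. The required Hessian inequality follows from a short comparison argument. We never compute its Hessian, and nothing has to be glued or mollified.
* This gives a self-contained proof of (1) with no probability and no separate case for $V\ne0$. It uses no lemma of [BBC] and no known bound for singular integrals or martingales.
* The sharp constant for general $V\le 0$ appears to be new. We also do not need the assumptions in [BBC] on completeness, non-explosion, the spectral gap, or invariance of $\mathcal S$ under the semigroups.

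The ingredients have known origins. The function $\operatorname{Re}z^p$ and inequality (7) come from Pichorides [Pi]. Differentiating a convex functional along a semigroup is the standard Bellman function method [NT, DV, CD]. The partial Legendre transform is a classical tool for the planar Monge–Ampère equation, and Legendre duality between Bellman functions is used in [INV].

Sections 2–5 prove Theorem 1. Section 6 is a supplement that treats the vector bundle theorem of [BBC] by the same method.

## 2. Two routine identities

Functions are real valued unless stated otherwise. For a matrix $H$ we write $H[\xi]=\xi\cdot H\xi$.

We use only the usual properties of $\mathcal S$: integration by parts produces no boundary terms, and $\mathcal S$ is preserved by composition with smooth maps vanishing at $0$. By essential self-adjointness, $-L$ is the operator associated with the closure of the form
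$$\mathcal E(f,g)=\int_M\Big(\sum_{j=1}^dX_jf\,X_jg-Vfg\Big)d\mu,\qquad f,g\in\mathcal S .$$
Thus $X_j$ extends to the form domain $D(A)$, and $\|X_jf\|_2\le\|Af\|_2$.

**Integration by parts.** Let $F\in D(L)^2$. Let $\Psi:\mathbb R^2\to\mathbb R^2$ be smooth, with $\Psi(0)=0$ and $D\Psi$ bounded. Then
$$\langle -LF,\Psi(F)\rangle=\int_M\Big(\sum_{j=1}^dD\Psi(F)[X_jF]-V\,F\cdot\Psi(F)\Big)d\mu. \tag{2}$$
Indeed, take $F_n\in\mathcal S^2$ converging to $F$ in form norm and almost everywhere. By dominated convergence, $X_j\Psi(F_n)=D\Psi(F_n)X_jF_n\to D\Psi(F)X_jF$ in $L^2$. Since $\Psi$ is Lipschitz, it follows that $\Psi(F_n)\to\Psi(F)$ in form norm. Both sides of (2) therefore equal $\mathcal E(F,\Psi(F))$. If $F$ is bounded, a cutoff removes the assumption on $D\Psi$.

**The bilinear form of $T_i$.** For $f,g\in L^2$ put
$$F=(u,v)=(P_yf,P_yg).$$
By the spectral theorem, $y\mapsto F$ is bounded and continuous from $[0,\infty)$ to $L^2$. It is smooth for $y>0$, with $\partial_yF=-AF$ and $\partial_y^2F=-LF$. Reading $P_yX_i^*$ as the adjoint of the bounded operator $X_iP_y$, we have
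$$\langle P_y(AX_i-X_i^*A)P_yf,g\rangle=\langle X_iu,Av\rangle-\langle Au,X_iv\rangle=\int_M\det(\partial_yF,X_iF)\,d\mu .$$
The modulus of this is at most $2\|Au\|_2\|Av\|_2$, and $\int_0^\infty y\|Av\|_2^2\,dy\le\frac14\|g\|_2^2$. So the part of the integral defining $T_if$ over an interval $I$ has squared $L^2$ norm at most $\int_Iy\|Au\|_2^2\,dy\le\frac14\|f\|_2^2$.

Hence that integral converges in $L^2$, and so agrees with the pointwise integral used in [BBC]. The operator $T_i$ is bounded on $L^2$, and
$$\langle T_if,g\rangle=\int_0^\infty\!\!\int_M y\,\det(\partial_yF,X_iF)\,d\mu\,dy. \tag{3}$$

## 3. The convex function

Fix $1<p\le2$ and $\varepsilon>0$, and put $K=\tan\frac\pi{2p}=\cot\frac{\pi}{2p^*}$. For real numbers $u,v,w$, set
$$r=\sqrt{u^2+\varepsilon^2},\qquad z=r+iw,\qquad G(u,w)=\tfrac1p\operatorname{Re}z^p,$$
using principal powers, and define
$$B(u,v)=\max_{w}\,\big(vw+G(u,w)\big)-G(0,0). \tag{4}$$

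**Lemma 2.** *The function $B$ is smooth, convex and nonnegative, and $B(0)=0$. At every point,*
$$D^2B[\xi]+D^2B[\eta]\ge2|\det(\xi,\eta)|\qquad(\xi,\eta\in\mathbb R^2). \tag{5}$$
*Moreover, for some $\lambda>0$ depending only on $p$,*
$$B(u,v)\le\frac\lambda p\,(u^2+\varepsilon^2)^{p/2}+\frac{\lambda^{1-q}}q\,|Kv|^q. \tag{6}$$

*Proof.* **Step 1: size.** The function $\rho(\theta)=\cos((p-1)\theta)/\cos^{p-1}\theta$ is positive on $[0,\frac\pi2)$. It is nondecreasing there, since
$$(\log\rho)'=(p-1)\big(\tan\theta-\tan((p-1)\theta)\big)\ge0 .$$
Put $\lambda=\rho(\frac\pi{2p})$. Fix $w>0$ and let $r$ range over $(0,\infty)$. Then
$$\partial_r\big(\operatorname{Re}z^p-\lambda r^p\big)=p\,r^{p-1}\big(\rho(\arg z)-\lambda\big).$$
As $r$ increases, $\arg z$ decreases. So the maximum is attained where $\arg z=\frac\pi{2p}$, and there $r=w/K$ and $\operatorname{Re}z^p=0$. By symmetry and continuity in $w$, we obtain
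$$G(u,w)\le\frac\lambda p\big(r^p-|w/K|^p\big)\qquad\text{for all }u,w. \tag{7}$$
Thus the maximum in (4) exists. Since $G(0,0)\ge0$, Young's inequality $vw\le\frac\lambda p|w/K|^p+\frac{\lambda^{1-q}}q|Kv|^q$ gives (6).

**Step 2: $G$ is strictly concave in $w$ and subharmonic.** Since $|\arg z|<\frac\pi2$ and $-1<p-2\le0$, we have $\operatorname{Re}z^{p-2}>0$ and $w\operatorname{Im}z^{p-2}\le0$. Hence
$$G_{ww}=-(p-1)\operatorname{Re}z^{p-2}<0 .$$
Using $r_u^2-1=-r\,r_{uu}$ and $r_{uu}>0$, we also get
$$\Delta G=r_{uu}\big(\operatorname{Re}z^{p-1}-(p-1)r\operatorname{Re}z^{p-2}\big)=r_{uu}\big((2-p)r\operatorname{Re}z^{p-2}-w\operatorname{Im}z^{p-2}\big)\ge0 .$$
The maximizer in (4) is the unique solution of $v+G_w(u,w)=0$. It is smooth in $(u,v)$ by the implicit function theorem, so $B$ is smooth. Since $G$ is even in each variable, $B$ is even and $B(0)=0$.

**Step 3: the Hessian.** Let $w$ be the maximizer at $(u,v)$. For all real $h,l,k,t$,
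$$B(u+th,v+tl)\ge(v+tl)(w+tk)+G(u+th,w+tk)-G(0,0),$$
with equality at $t=0$. Comparing second derivatives at $t=0$ gives
$$D^2B[(h,l)]\ge2lk+D^2G[(h,k)]\qquad\text{for every }k. \tag{8}$$
Given $\xi=(h_1,l_1)$ and $\eta=(h_2,l_2)$, make the Cauchy–Riemann choice $k_1=-h_2$, $k_2=h_1$, and add the two inequalities. The mixed derivatives of $G$ cancel, leaving
$$D^2B[\xi]+D^2B[\eta]\ge2(h_1l_2-h_2l_1)+(h_1^2+h_2^2)\,\Delta G\ge2\det(\xi,\eta).$$
Exchanging $\xi$ and $\eta$ gives (5). Taking $\eta=0$ shows that $B$ is convex. Being also even, it satisfies $B\ge B(0)=0$. ∎

## 4. The energy inequality

**Lemma 3.** *Let $B\ge0$ be any smooth convex function on $\mathbb R^2$ with $B(0)=0$. Let $f,g\in L^2\cap L^\infty$ and $F=(P_yf,P_yg)$. Then*
$$\int_0^\infty\!\!\int_My\Big(D^2B(F)[\partial_yF]+\sum_{j=1}^dD^2B(F)[X_jF]\Big)d\mu\,dy\le\int_MB(f,g)\,d\mu .$$

*Proof.* Suppose first that $D^2B$ is bounded, or that $F$ is uniformly bounded. In both cases, on the convex hull of $0$ and the values of $F$, the Hessian is bounded, $DB(\xi)=O(|\xi|)$ and $B(\xi)=O(|\xi|^2)$. By Taylor's formula and dominated convergence,
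$$\phi(y)=\int_MB(F)\,d\mu$$
is bounded and continuous on $[0,\infty)$, and is $C^2$ for $y>0$. Using $\partial_y^2F=-LF$ and (2) with $\Psi=DB$, we get
$$\phi''=\int_M\Big(D^2B(F)[\partial_yF]+\sum_{j=1}^dD^2B(F)[X_jF]-V\,F\cdot DB(F)\Big)d\mu .$$
Convexity gives $\xi\cdot DB(\xi)\ge B(\xi)\ge0$. So every term is nonnegative, including the one containing $V$.

Thus $\phi$ is convex and bounded, and therefore nonincreasing. For $0<\delta<R$,
$$\int_\delta^R(y-\delta)\,\phi''(y)\,dy=(R-\delta)\phi'(R)-\phi(R)+\phi(\delta)\le\phi(0).$$
Letting $\delta\to0$ and $R\to\infty$ gives the inequality.

It remains to check that $F$ is always uniformly bounded. This is the usual maximum principle, and it also follows from the above. Choose $N>\|(f,g)\|_\infty$, and take for $B$ a smooth radial convex function with bounded Hessian that vanishes exactly on $\{|\xi|\le N\}$. Then $\phi(y)\le\phi(0)=0$, so $|F|\le N$. ∎

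## 5. Proof of Theorem 1

Let $1<p\le2$. Let $f,g$ be nonzero bounded functions that vanish outside a set $S$ of finite measure. Apply Lemma 3 to the function (4), keep only the $\partial_y$ and $X_i$ terms, and use (5):
$$2\int_0^\infty\!\!\int_My\,|\det(\partial_yF,X_iF)|\,d\mu\,dy\le\int_SB(f,g)\,d\mu .$$
By (6), letting $\varepsilon\to0$ bounds the left side by
$$\frac\lambda p\|f\|_p^p+\frac{\lambda^{1-q}}qK^q\|g\|_q^q .$$
Scale $f$ and $g$ so that $\|f\|_p=\lambda^{-1/p}$ and $K\|g\|_q=\lambda^{1/p}$. The bound is then $\frac1p+\frac1q=1=K\|f\|_p\|g\|_q$. By homogeneity,
$$\int_0^\infty\!\!\int_My\,|\det(\partial_yF,X_iF)|\,d\mu\,dy\le\tfrac12\cot\Big(\frac\pi{2p^*}\Big)\|f\|_p\|g\|_q. \tag{9}$$
The left side is symmetric in $f$ and $g$, so (9) also holds for $p>2$.

By (3) and duality, the theorem holds for such $f$. For general real $f\in L^2\cap L^p$, apply it to $f\,\mathbf 1_{\{1/n\le|f|\le n\}}$, and use the $L^2$ continuity of $T_i$ and Fatou's lemma. For complex $f$, apply the real case to $\operatorname{Re}(e^{i\theta}f)$ and integrate the $p$-th powers over $\theta\in[0,2\pi]$. ∎

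## 6. Supplement: vector bundles

Consider a finite rank vector bundle over $M$ with a metric connection. We regard a Hermitian bundle as a real one. Let the $X_j$ be smooth, write $\nabla_j=\nabla_{X_j}$, and let
$$\mathcal L=\mathcal F-\sum_{j=1}^d\nabla_j^*\nabla_j,$$
where $\mathcal F\le0$ is a smooth symmetric endomorphism. Assume that $\mathcal L$ is essentially self-adjoint on smooth compactly supported sections.

In [BBC] the operator is written as $\mathcal F+\nabla_{X_0}+\sum\nabla_j^2$. This is the same operator: the difference is $\nabla_Z$ for some vector field $Z$, and $\nabla_Z$ is symmetric only if $Z=0$.

**Theorem 4.** *Let $d_a=\sum a_j\nabla_j$, where the $a_j$ are smooth endomorphisms. Suppose that $d_a\mathcal L=\mathcal Ld_a$ and $|d_af|^2\le C\sum|\nabla_jf|^2$ on smooth sections. Then, for $1<p<\infty$ and $f\in L^2\cap L^p$,*
$$\|d_a(-\mathcal L)^{-1/2}f\|_p\le2\sqrt C\,(p^*-1)\|f\|_p,$$
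*where the operator is defined to be zero on $\ker\mathcal L$.*

The constant stated in [BBC, Theorem 3.1] is $6C(p^*-1)$, and it is applied there with $C=1$. Scaling $d_a$ shows that $\sqrt C$ is the correct power.

*Proof.* Now $A=\sqrt{-\mathcal L}$ and $P_y=e^{-yA}$.

**The function.** Let $1<p\le2$ and $K=1/(p-1)$. For vectors $u,w$ in a fibre, put $r=\sqrt{|u|^2+\varepsilon^2}$ and $s=\sqrt{|w|^2+\varepsilon^2}$. Define $B$ by (4), with $v\cdot w$ in place of $vw$ and with Burkholder's function [Bu]
$$G=\tfrac1p(Kr-s)(r+s)^{p-1}.$$
Set $m=(r+s)^{p-2}$ and $c=(2-p)s(r+s)^{p-3}$, so that $0\le c<m$. Then
$$G_r=Km\big(r+(2-p)s\big)\ge mr,\qquad G_s=-ms,$$
$$G_{rr}=c+m,\qquad G_{rs}=c,\qquad G_{ss}=c-m .$$

With $\tau=s/r$, the ratio $G_r/r^{p-1}=K(1+(2-p)\tau)(1+\tau)^{p-2}$ is nondecreasing in $\tau$, as its logarithmic derivative shows. Also $G=0$ at $\tau=K$. Taking $\lambda$ to be the value of the ratio at $\tau=K$, we obtain (7) and (6) as in Step 1 of Lemma 2.

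Along a line $(u+th,w+tk)$ we have $r'^2+rr''=|h|^2$, $s'^2+ss''=|k|^2$ and $r''\ge0$. Hence
$$D^2G[(h,k)]=m(|h|^2-|k|^2)+c(r'+s')^2+(G_r-mr)r''\ge m(|h|^2-|k|^2).$$
For $h=0$ the middle expression is at most $-(m-c)|k|^2$. So the Hessian of $G$ in $w$ is negative definite. As before, $B$ is smooth and even, with $B(0)=0$. Now (8) with $k=l/m$ gives
$$D^2B[(h,l)]\ge m|h|^2+m^{-1}|l|^2, \tag{10}$$
where $m$ is evaluated at the maximizer. In particular $B$ is convex and nonnegative.

**The energy inequality.** Lemma 3 holds for sections whenever $B$ depends only on $|u|$ and $|v|$, as ours does. Such a $B$ is invariant under parallel transport, so the chain rule holds with $\nabla_j$ in place of $X_j$.

Moreover $DB=(\alpha u,\beta v)$, where the scalars $\alpha,\beta\ge0$ are continuous, and are bounded if the Hessian is. The potential term in (2) becomes
$$-\alpha\,u\cdot\mathcal Fu-\beta\,v\cdot\mathcal Fv\ge0,$$
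and it passes to the limit by dominated convergence. With radial cutoffs, the rest of the proof is unchanged.

Write $|\overline\nabla u|^2=|\partial_yu|^2+\sum_j|\nabla_ju|^2$. By (10), the sum of the Hessian terms in Lemma 3 is at least $2|\overline\nabla P_yf|\,|\overline\nabla P_yg|$. The scaling and symmetry argument of Section 5 gives, for all $1<p<\infty$,
$$\int_0^\infty\!\!\int_My\,|\overline\nabla P_yf|\,|\overline\nabla P_yg|\,d\mu\,dy\le\tfrac12(p^*-1)\|f\|_p\|g\|_q. \tag{11}$$
Here $f,g$ are bounded sections that vanish outside a set of finite measure.

**Conclusion.** Since $\|d_af\|_2\le\sqrt C\|Af\|_2$, the operator $\mathcal R=d_aA^{-1}$ is bounded on $L^2$. Let $Q=(1-\mathcal L)^{-1}$. For $f\in D(A)$ we have $(1-\mathcal L)d_aQf=d_af$ as distributions. Essential self-adjointness then gives $d_aQf=Qd_af$.

So $\mathcal R$ commutes with $Q$, and hence with all bounded Borel functions of $A$. Since $\mathcal R$ vanishes on $\ker A$, the spectral theorem yields
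$$\langle\mathcal Rf,g\rangle=4\int_0^\infty y\,\langle\mathcal RA^2P_{2y}f,g\rangle\,dy=-4\int_0^\infty y\,\langle d_aP_yf,\partial_yP_yg\rangle\,dy .$$
By (11), this has modulus at most $2\sqrt C(p^*-1)\|f\|_p\|g\|_q$. Duality and truncation finish the proof as in Section 5. ∎
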